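\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage[a4paper,hmargin={2.4cm,2.4cm},vmargin={3cm,3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\old}{\mathrm{old}}
\newcommand{\new}{\mathrm{new}}

\begin{document}

\title[Scaling limits of randomly trapped random walks]{A short proof of the
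classification of scaling limits of randomly trapped random walks on $\ZZ^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}ern\'y and Wassmer proved that a randomly trapped random walk on $\ZZ^d$,
$d\ge2$, can only scale to Brownian motion or to the Fractional Kinetics
process, and that its clock can only scale to a linear function or to a stable
subordinator. We give a short proof of both results. Given the discrete
skeleton, the Laplace exponent of the clock is a sum of subadditive functions of
local times. A second moment estimate shows that such sums obey a law of large
numbers, uniformly in the function. The argument is the same for transient and
recurrent skeletons, and uses only the convergence of the clock at one time, or
of one exit time of the walk.
\end{abstract}

\maketitle

\section{Introduction}

The randomly trapped random walk (RTRW) of Ben Arous, Cabezas, \v{C}ern\'y and
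Royfman \cite{BCCR} is a common framework for the continuous-time random walk,
the symmetric Bouchaud trap model and walks on some random trees. On $\ZZ$ its
scaling limits may keep a trace of the environment. It was conjectured in
\cite{BCCR} that this does not happen on $\ZZ^d$, $d\ge2$, where Brownian motion
and the Fractional Kinetics process should be the only limits. \v{C}ern\'y and
Wassmer \cite{CW} proved this conjecture, together with a classification of the
limits of the clock process. The purpose of this paper is to give a simpler
proof of their two theorems.

We describe the model informally and refer to Section~\ref{s:setting} for the
definitions. Every site $x\in\ZZ^d$ carries a probability measure $\pi_x$ on
$(0,\infty)$, and these measures are i.i.d. The RTRW $X$ follows the path of an
independent random walk $Y$, its \emph{discrete skeleton}. At each visit to $x$
it pauses for a fresh random time with law $\pi_x$. The total duration $S(n)$ of
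the first $n$ pauses is the \emph{clock process}. All statements refer to the
annealed law $\PP$, and no assumption is made on the law of $\pi_0$.

For the clock process, the only hypothesis on the skeleton is the following one,
which goes back to \cite{FM}. It holds in particular whenever $Y$ is transient.

\begin{assumption}\label{a:slow}
The escape probability $r_n=\PP[Y(k)\ne0\text{ for all }1\le k\le n]$ is
positive and slowly varying in $n$.
\end{assumption}

Throughout, $a_N\nearrow\infty$ is a deterministic sequence,
$S_N(t)=S(\floor{Nt})/a_N$, and $\ell$ denotes a slowly varying function. The
first result is \cite[Theorem~1.1]{CW}.

\begin{theorem}\label{t:clock}
Let Assumption~\ref{a:slow} hold. Suppose that, for all $t$ outside a countable
set,
\begin{equation}\label{e:SN}
  S_N(t)\xrightarrow{N\to\infty}\cS(t)\qquad\text{in distribution},
\end{equation}
where $\cS$ is a $[0,\infty)$-valued cadlag process with
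$\limsup_{t\to\infty}\cS(t)=\infty$ a.s. Then the finite-dimensional
distributions of $S_N$ converge to those of a process $V$, and either
\begin{enumerate}[(i)]
\item $V(t)=Mt$ for some $M>0$, and $a_N=N\ell(N)$; or
\item $V$ is an $\alpha$-stable subordinator for some $\alpha\in(0,1)$, and
$a_N=N^{1/\alpha}\ell(N)$.
\end{enumerate}
Moreover, $\cS(t)$ has the law of $V(t)$ for every $t$. If \eqref{e:SN} is read
as joint convergence at finitely many times, then $\cS$ and $V$ have the same
law as processes.
\end{theorem}

The distinction at the end of the statement is needed only because
one-dimensional distributions do not determine a process: in case (ii), those of
$V$ are shared by $t^{1/\alpha}V(1)$.

For the walk itself to have a scaling limit, we ask that the skeleton be
diffusive.

\begin{assumption}\label{a:BM}
The step $Y(1)$ is centred and square integrable, and its support spans $\RR^d$.
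\end{assumption}

By Donsker's theorem there is then a matrix $\cA$ such that
$Y_N(t)=N^{-1/2}\cA Y(\floor{Nt})$ converges to a standard $d$-dimensional
Brownian motion $B$. For $d\ge2$, Assumption~\ref{a:BM} implies
Assumption~\ref{a:slow}; we recall the classical argument in
Appendix~\ref{s:app}. The second result is \cite[Theorem~1.2]{CW}, where the
steps are required in addition to be bounded.

\begin{theorem}\label{t:walk}
Let $d\ge2$ and let Assumption~\ref{a:BM} hold. Suppose that the processes
$X_N(t)=N^{-1/2}\cA X(a_Nt)$ converge in distribution, in the Skorohod
$J_1$-topology, to a process $\cX$ with $\limsup_{t\to\infty}|\cX(t)|=\infty$
a.s. Then either
\begin{enumerate}[(i)]
\item $\cX$ has the law of $(B(t/M))_{t\ge0}$ for some $M>0$, and
$a_N=N\ell(N)$; or
\item $\cX$ has the law of the Fractional Kinetics process $B\circ V^{-1}$, and
$a_N=N^{1/\alpha}\ell(N)$. Here $\alpha\in(0,1)$, $V$ is an $\alpha$-stable
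subordinator independent of $B$, and $V^{-1}(t)=\inf\{s:V(s)>t\}$.
\end{enumerate}
\end{theorem}

Let us compare the two proofs. In \cite{CW}, independence of the increments of
$\cS$ is obtained by resampling the environment at macroscopic times. The error
is controlled by laws of large numbers for the sites with prescribed local time,
a bound on frequently visited sites, and a lemma showing that a small set of
steps contributes little to the clock. The transient and recurrent cases are
handled separately. To pass from the walk to the clock, \cite{CW} uses the
convergence of quadratic variations of local martingales and the
$M_1'$-topology. A further argument shows that $B$ and $V$ are independent.

We need none of these steps. We write
\[
  -\log\EE\big[e^{-\lambda S(n)/a_N}\,\big|\,Y\big]
  =\sum_x g(\text{local time of $Y$ at $x$}),
\]
where $g$ depends on $\lambda/a_N$. About $g$ we know only that it is
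non-decreasing and subadditive, but this is enough for the sum to be close to a
deterministic linear function of $n$ (Lemma~\ref{l:lln}). Linearity gives
stationary independent increments, and the fact that the approximation does not
depend on $Y$ gives independence from the skeleton. The slope can be read off
from the clock at one time, which may be random if it is determined by $Y$. A
fixed time yields Theorem~\ref{t:clock}, and an exit time yields
Theorem~\ref{t:walk}.

Several ingredients come from earlier work. Conditioning on the walk is standard
for random walks in random scenery \cite{KS}. The formula above appears in
\cite[Section~5]{CW}, where it serves to prove a sufficient condition for
convergence under explicit asymptotics for $g$. Bowditch \cite{Bow} uses it in
the same way for the biased RTRW on $\ZZ$, and follows \cite{CW} for the
independence of increments. A local time functional also governs the Laplace
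transform of the clock in \cite{CW2}. The idea of discarding sites that are
visited in two different time intervals is taken from \cite{CW}. Our variance
estimate extends the one of Dvoretzky and Erd\H{o}s \cite{DE} for the range.
For transient walks and a fixed function $g$, laws of large numbers are proved
in \cite{BK,AK,CCMP}, in the last case by means of subadditivity. What we add is
the uniformity in $g$ under Assumption~\ref{a:slow} alone, and its use for the
classification.

Section~\ref{s:setting} defines the model and computes the conditional Laplace
transform. Sections~\ref{s:clock} and~\ref{s:walk} contain the proofs of the two
theorems. The uniform law of large numbers on which they rest is proved in
Section~\ref{s:lln}.

\section{Setting and notations}\label{s:setting}

Let $Y=(Y(k))_{k\ge0}$ be a random walk on $\ZZ^d$ with $Y(0)=0$ and i.i.d.\
steps that are not a.s.\ zero. Independently of $Y$, let $\pi=(\pi_x)_{x\in\ZZ^d}$
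be i.i.d.\ random probability measures on $(0,\infty)$. Given $Y$ and $\pi$, let
$(\tau_k)_{k\ge0}$ be independent, with $\tau_k$ distributed according to
$\pi_{Y(k)}$. The clock process and the RTRW are
\[
  S(n)=\sum_{k=0}^{n-1}\tau_k,\qquad
  X(t)=Y(k)\quad\text{for }S(k)\le t<S(k+1).
\]
We write $D^d$ for the space of cadlag functions from $[0,\infty)$ to $\RR^d$
with the $J_1$-topology, and $\Rightarrow$ for convergence in distribution.

For a finite set of times $I\subset\NN=\{0,1,\dots\}$, put
\[
  R(I)=\{Y(k):k\in I\},\qquad L(x,I)=|\{k\in I:Y(k)=x\}|,\qquad
  S(I)=\sum_{k\in I}\tau_k.
\]
Intervals of times are intervals of integers, and we abbreviate $R([k,l))$ to
$R[k,l)$, and similarly for other set functions. We split an interval $I=[k,l)$
according to whether the current site was seen before time $k$:
\[
  I^{\old}=\{j\in I:Y(j)\in R[0,k)\},\qquad I^{\new}=I\setminus I^{\old}.
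\]

Let $\cG$ be the set of non-decreasing functions $g:\NN\to[0,\infty)$ such that
$g(0)=0<g(1)$ and $g(k+m)\le g(k)+g(m)$ for all $k,m$. For $g\in\cG$ define
\[
  H_g(I)=\sum_{x\in\ZZ^d}g(L(x,I)).
\]
Checking one site at a time, we see that for $I=[k,l)$,
\begin{gather}
  H_g(I)=H_g(I^{\old})+H_g(I^{\new}),\label{e:split}\\
  H_g(I^{\new})\le H_g[0,l)-H_g[0,k)\le H_g(I).\label{e:sub}
\end{gather}
Also, $H_g[k,l)$ has the law of $H_g[0,l-k)$ and is independent of
$Y(0),\dots,Y(k)$.

The functions relevant to the RTRW are
\[
  g_\lambda(k)=-\log\EE\big[\hat\pi_0(\lambda)^k\big],\qquad\text{where}\quad
  \hat\pi_x(\lambda)=\int e^{-\lambda u}\,\pi_x(du),\quad\lambda>0.
\]

\begin{lemma}\label{l:laplace}
Every $g_\lambda$ belongs to $\cG$. If $I_1,\dots,I_p$ are finite sets of times
determined by $Y$, and $R(I_1),\dots,R(I_p)$ are pairwise disjoint, then for all
$\lambda_1,\dots,\lambda_p>0$,
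\begin{equation}\label{e:laplace}
  \EE\Big[\exp\Big\{-\sum_{j=1}^p\lambda_jS(I_j)\Big\}\,\Big|\,Y\Big]
  =\exp\Big\{-\sum_{j=1}^pH_{g_{\lambda_j}}(I_j)\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The variable $Z=\hat\pi_0(\lambda)$ lies in $(0,1)$, so $g_\lambda$ is finite
and strictly increasing. For $k,m\ge1$, Jensen's inequality gives
$\EE[Z^k]\le\EE[Z^{k+m}]^{k/(k+m)}$, and likewise with $k$ and $m$ exchanged.
The product of these two bounds is the subadditivity of $g_\lambda$.

Given both $Y$ and $\pi$, the expectation in \eqref{e:laplace} equals
$\prod_j\prod_{x\in R(I_j)}\hat\pi_x(\lambda_j)^{L(x,I_j)}$. No site occurs twice
in this product, so its factors are independent given $Y$. Averaging over $\pi$
proves \eqref{e:laplace}.
\end{proof}

In particular $\EE[e^{-S(n)}]\le\EE[e^{-g_1(1)|R[0,n)|}]\to0$. Hence
$S(n)\to\infty$ a.s., and $X(t)$ is defined for all $t\ge0$.

\section{Proof of Theorem~\ref{t:clock}}\label{s:clock}

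Both theorems follow from the next proposition, which says that convergence of
the clock at one time determines its whole asymptotic behaviour.

\begin{proposition}\label{p:main}
Let Assumption~\ref{a:slow} hold. Let $\sigma_N$ be $\NN$-valued random variables
determined by $Y$ such that
\[
  \sigma_N/N\Rightarrow\sigma\qquad\text{and}\qquad S(\sigma_N)/a_N\Rightarrow\zeta,
\]
where $0<\sigma<\infty$ a.s., $\zeta<\infty$ a.s., and $\PP[\zeta>0]>0$. Then
there are $\alpha\in(0,1]$ and $c>0$ such that $a_N=N^{1/\alpha}\ell(N)$ and, for
all $0=t_0<\dots<t_p$ and $\lambda_1,\dots,\lambda_p>0$,
\begin{equation}\label{e:main}
  \EE\Big[\exp\Big\{-\sum_{j=1}^p\lambda_j\big(S_N(t_j)-S_N(t_{j-1})\big)\Big\}
  \,\Big|\,Y\Big]
  \xrightarrow{N\to\infty}\exp\Big\{-\sum_{j=1}^p(t_j-t_{j-1})\Phi(\lambda_j)\Big\}
\end{equation}
in probability, with $\Phi(\lambda)=c\lambda^\alpha$.
\end{proposition}

The limit in \eqref{e:main} is the joint Laplace transform of the increments of
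the subordinator $V$ with $\EE[e^{-\lambda V(t)}]=e^{-ct\lambda^\alpha}$. This
process is $\alpha$-stable if $\alpha<1$, and is $V(t)=ct$ if $\alpha=1$. We
deduce the theorem before proving the proposition.

\begin{proof}[Proof of Theorem~\ref{t:clock}]
There is a time $t>0$ at which \eqref{e:SN} holds and $\PP[\cS(t)>0]>0$.
Otherwise $\cS$ would vanish on a countable dense set, and hence everywhere by
right-continuity. Apply Proposition~\ref{p:main} with $\sigma_N=\floor{Nt}$.
Taking expectations in \eqref{e:main} shows that the finite-dimensional
distributions of $S_N$ converge to those of $V$. Cases (i) and (ii) correspond
to $\alpha=1$ and $\alpha<1$. The claims about $\cS$ hold at times outside the
exceptional set by uniqueness of limits, and at all times by right-continuity.
\end{proof}

For the proposition we need one fact about the skeleton, whose proof is given in
Section~\ref{s:lln}.

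\begin{lemma}\label{l:lln}
Let Assumption~\ref{a:slow} hold, let $0\le s<t$, and put
$I=[\floor{Ns},\floor{Nt})$. As $N\to\infty$, uniformly in $g\in\cG$,
\[
  \frac{H_g(I)}{\EE H_g[0,N)}\to t-s\qquad\text{and}\qquad
  \frac{H_g(I^{\old})}{\EE H_g[0,N)}\to0\qquad\text{in }L^1.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Write $H_N^\lambda$ for $H_g$ with $g=g_{\lambda/a_N}$, and set
\[
  \Phi_N(\lambda)=\EE H_N^\lambda[0,N)\in(0,\infty).
\]

\emph{Step 1: $\Phi_N$ converges.} Fix $\lambda>0$. By Lemma~\ref{l:lln},
$H_N^\lambda[0,\floor{Nt})/\Phi_N(\lambda)\to t$ in probability for every $t$.
These functions of $t$ are non-decreasing, so the convergence is uniform on
compact sets. Therefore
$W_N:=H_N^\lambda[0,\sigma_N)/\Phi_N(\lambda)\Rightarrow\sigma$. By
\eqref{e:laplace},
\[
  \EE\big[e^{-\Phi_N(\lambda)W_N}\big]=\EE\big[e^{-\lambda S(\sigma_N)/a_N}\big]
  \xrightarrow{N\to\infty}\EE\big[e^{-\lambda\zeta}\big].
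\]
Since $0<\sigma<\infty$, every limit point $\phi\in[0,\infty]$ of
$\Phi_N(\lambda)$ satisfies $\EE[e^{-\phi\sigma}]=\EE[e^{-\lambda\zeta}]$. The map
$\phi\mapsto\EE[e^{-\phi\sigma}]$ is a decreasing homeomorphism from $[0,\infty]$
onto $[0,1]$. Hence $\Phi_N(\lambda)$ converges to the unique solution
$\Phi(\lambda)$ of this equation. By the assumptions on $\zeta$, the function
$\Phi$ is finite, positive and strictly increasing on $(0,\infty)$, and
$\Phi(0+)=0$.

\emph{Step 2: \eqref{e:main} holds with this $\Phi$.} Let
$I_j=[\floor{Nt_{j-1}},\floor{Nt_j})$, so that the $j$-th increment in
\eqref{e:main} is $S(I_j)/a_N$. Step~1, Lemma~\ref{l:lln} and \eqref{e:split}
give
\[
  H_N^{\lambda_j}(I_j^{\old})\to0\qquad\text{and}\qquad
  H_N^{\lambda_j}(I_j^{\new})\to(t_j-t_{j-1})\Phi(\lambda_j)
  \qquad\text{in probability}.
\]
By the first limit and \eqref{e:laplace},
$\EE[e^{-\lambda_jS(I_j^{\old})/a_N}]\to1$, that is, $S(I_j^{\old})/a_N\to0$ in
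probability. Replacing each $S(I_j)$ by $S(I_j^{\new})$ thus changes the
left-hand side of \eqref{e:main} by a term that tends to $0$ in $L^1$. The sets
$R(I_j^{\new})$ are pairwise disjoint, so by \eqref{e:laplace} the new left-hand
side is $\exp\{-\sum_jH_N^{\lambda_j}(I_j^{\new})\}$. The second limit now gives
\eqref{e:main}.

\emph{Step 3: $\Phi$ is a power.} This is the usual scaling argument,
cf.~\cite{Lam}. Fix $t>0$. By Step~2 and the continuity theorem for Laplace
transforms, $S_N(t)\Rightarrow Z_t$, where $Z_t$ is finite, is not a.s.\ zero,
and satisfies $\EE[e^{-\lambda Z_t}]=e^{-t\Phi(\lambda)}$. In particular $\Phi$
is concave, by H\"older's inequality. We have
\[
  S_N(t)=b_N\,S_{\floor{Nt}}(1),\qquad\text{where }b_N=a_{\floor{Nt}}/a_N.
\]
Let $b\in[0,\infty]$ be a limit point of $b_N$. The values $b=0$ and $b=\infty$
would force $Z_t=0$ and $Z_1=0$, respectively. Thus $0<b<\infty$ and $Z_t$ has
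the law of $bZ_1$, which means that
\begin{equation}\label{e:scaling}
  \Phi(b\lambda)=t\,\Phi(\lambda)\qquad\text{for all }\lambda>0.
\end{equation}
As $\Phi$ is strictly increasing, \eqref{e:scaling} determines $b=b(t)$, and
shows that $b(\cdot)$ is strictly increasing and multiplicative. Hence
$a_{\floor{Nt}}/a_N\to b(t)=t^{1/\alpha}$ for some $\alpha\in(0,\infty)$, so the
monotone sequence $a_N$ is regularly varying with index $1/\alpha$. Taking
$\lambda=1$ in \eqref{e:scaling} gives $\Phi(u)=\Phi(1)u^\alpha$ for all $u>0$,
and concavity gives $\alpha\le1$.
\end{proof}

\section{Proof of Theorem~\ref{t:walk}}\label{s:walk}

Assumption~\ref{a:slow} holds by Appendix~\ref{s:app}. We first check the
hypotheses of Proposition~\ref{p:main} at an exit time, and then identify $\cX$.

For $f\in D^d$ and $u>0$, let $T_u(f)=\inf\{t:|f(t)|>u\}$. If $f_N\to f$ in
$D^d$, then $\sup_{s\le t}|f_N(s)|\to\sup_{s\le t}|f(s)|$ at every continuity
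point $t$ of $f$. Passing to inverses, $T_u(f_N)\to T_u(f)$ at every continuity
point of $u\mapsto T_u(f)$. The processes $u\mapsto T_u(B)$ and
$u\mapsto T_u(\cX)$ are non-decreasing, and they are finite because $B$ and
$\cX$ are unbounded. They therefore have at most countably many fixed
discontinuities. Choose $u>0$ at which both are a.s.\ continuous, and let
\[
  \sigma_N=\min\{k:|\cA Y(k)|>u\sqrt N\}.
\]
Then
\[
  \sigma_N/N=T_u(Y_N)\Rightarrow T_u(B),\qquad
  S(\sigma_N)/a_N=T_u(X_N)\Rightarrow T_u(\cX).
\]
Both limits are a.s.\ positive, since $B$ and $\cX$ are right-continuous and
start at $0$. So Proposition~\ref{p:main} applies. It gives
$a_N=N^{1/\alpha}\ell(N)$ and the convergence \eqref{e:main}. Let $V$ be the
corresponding subordinator, taken independent of $B$.

Multiply \eqref{e:main} by $F(Y_N)$, where $F\ge0$ is bounded and continuous on
$D^d$, and take expectations. The limit factorises, because the right-hand side
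of \eqref{e:main} is deterministic. The continuity theorem for Laplace transforms
then yields
\[
  \big(Y_N,(S_N(q))_{q\in\QQ_+}\big)\Rightarrow\big(B,(V(q))_{q\in\QQ_+}\big)
  \qquad\text{in }D^d\times\RR^{\QQ_+}.
\]
The pair on the left determines $X_N$, namely
\[
  X_N=Y_N\circ K_N,\qquad K_N(t)=\max\{k/N:k\in\NN,\ S_N(k/N)\le t\}.
\]
By Skorohod's representation theorem we may assume that the pairs converge a.s.
Then $Y_N\to B$ locally uniformly, as $B$ is continuous.

Almost surely $V$ is strictly increasing and unbounded, so $V^{-1}$ is finite and
continuous. If $q\in\QQ_+$ and $q<V^{-1}(t)$, then $V(q)<t$, and so
$K_N(t)\ge q-1/N$ for large $N$. If $q>V^{-1}(t)$, then $V(q)>t$, and so
$K_N(t)\le q$ for large $N$. Thus $K_N\to V^{-1}$ pointwise, and by monotonicity
locally uniformly. It follows that $X_N\to B\circ V^{-1}$ locally uniformly, so
$\cX$ has the law of $B\circ V^{-1}$. This is case (i), with $M=c$, if
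$\alpha=1$, and case (ii) if $\alpha<1$.\qed

\section{A uniform law of large numbers}\label{s:lln}

It remains to prove Lemma~\ref{l:lln}. Fix $g\in\cG$ and write
\[
  H=H_g,\qquad H_n=H[0,n),\qquad h(n)=\EE H_n,\qquad\rho(n)=\EE|R[0,n)|.
\]
Reversing the order of the steps shows that $\PP[Y(k)\notin R[0,k)]=r_k$. By
Assumption~\ref{a:slow} and Karamata's theorem \cite[Proposition~1.5.8]{BGT},
$\rho(n)=\sum_{k<n}r_k\sim nr_n$. Consequently $\rho(n)\to\infty$ and
\begin{equation}\label{e:eps}
  \varepsilon_n:=\frac{\EE|R[0,n)\cap R[n,2n)|}{\rho(n)}
  =2-\frac{\rho(2n)}{\rho(n)}\xrightarrow{n\to\infty}0.
\end{equation}
Assumption~\ref{a:slow} enters only through these two limits, which do not
involve $g$. We first transfer \eqref{e:eps} from the range to $H$.

\begin{lemma}\label{l:old}
For $0\le k,m\le n$ we have $\EE H([k,k+m)^{\old})\le2\varepsilon_nh(n)$.
\end{lemma}

\begin{proof}
Let $G_j=g(L(Y(j),[j,j+n)))$. This variable is independent of $Y(0),\dots,Y(j)$,
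and its mean $\bar G$ does not depend on $j$. Labelling each site by the time of
its first visit in $[k,k+m)$, respectively in $[0,n)$, we get
\[
  H([k,k+m)^{\old})\le\sum_{j=k}^{k+m-1}\Ind{Y(j)\in R[0,k)\setminus R[k,j)}\,G_j,
  \qquad
  \sum_{j=0}^{n-1}\Ind{Y(j)\notin R[0,j)}\,G_j\le H_{2n}.
\]
The indicators in the first sum add up to $|R[0,k)\cap R[k,k+m)|$. Shifting time
by $n-k$ shows that this has mean at most $\varepsilon_n\rho(n)$. Those in the
second sum add up to $|R[0,n)|$. Taking expectations, and using \eqref{e:sub} for
the last inequality,
\[
  \EE H([k,k+m)^{\old})\le\varepsilon_n\rho(n)\bar G
  \le\varepsilon_nh(2n)\le2\varepsilon_nh(n).\qedhere
\]
\end{proof}

Together with \eqref{e:split} and \eqref{e:sub}, the lemma shows that $h$ is
almost additive:
\begin{equation}\label{e:defect}
  0\le\Delta(k,m):=h(k)+h(m)-h(k+m)\le2\varepsilon_nh(n),\qquad0\le k,m\le n.
\end{equation}
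This controls both the mean and the variance of $H_m$.

\begin{lemma}\label{l:moments}
For $0\le m\le n$,
\[
  \Big|h(m)-\frac mn\,h(n)\Big|\le2\varepsilon_nh(n)
  \qquad\text{and}\qquad
  \Var H_m\le\Big(4\varepsilon_n+\frac1{\rho(n)}\Big)h(n)^2.
\]
\end{lemma}

\begin{proof}
Expanding the definition of $\Delta$ gives the identity
\[
  nh(m)-mh(n)=\sum_{k<n}\Delta(k,m)-\sum_{k<m}\Delta(k,n).
\]
By \eqref{e:defect}, both sums lie between $0$ and $2n\varepsilon_nh(n)$. This
proves the first bound.

For the second, let $\eta_k=H_{k+1}-H_k$, which lies in $[0,g(1)]$. By
\eqref{e:sub},
\[
  H_m^2=\sum_{k<m}\eta_k^2+2\sum_{k<m}\eta_k(H_m-H_{k+1})
  \le g(1)H_m+2\sum_{k<m}\eta_k\,H[k+1,m).
\]
The variable $H[k+1,m)$ is independent of $\eta_k$, and by \eqref{e:defect} its
mean is
\[
  h(m-k-1)\le\sum_{k<j<m}\EE\eta_j+2\varepsilon_nh(n).
\]
Since $2\sum_{k<j<m}\EE\eta_k\,\EE\eta_j\le h(m)^2$, we obtain
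\[
  \EE[H_m^2]\le g(1)h(m)+h(m)^2+4\varepsilon_nh(n)h(m).
\]
Finally, $h(m)\le h(n)$, and $g(1)\le h(n)/\rho(n)$ because
$H_n\ge g(1)|R[0,n)|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:lln}]
Fix an integer $T\ge t$ and put $n=TN$ and $m=\floor{Nt}-\floor{Ns}$. The
variable $H(I)$ has the law of $H_m$. By Lemma~\ref{l:moments},
$H(I)/h(n)\to(t-s)/T$ in $L^2$ and $h(N)/h(n)\to1/T$. By Lemma~\ref{l:old},
$H(I^{\old})/h(n)\to0$ in $L^1$. All error bounds are independent of $g$, and
taking quotients gives the two claims.
\end{proof}

\appendix
\section{Slow variation of the escape probability}\label{s:app}

We show that Assumption~\ref{a:BM} implies Assumption~\ref{a:slow} when $d\ge2$,
by the last-visit argument of \cite{DE}. If $Y$ is transient, then $r_n$ has a
positive limit and there is nothing to prove. Suppose that $Y$ is recurrent, and
let $u_k=\PP[Y(k)=0]$ and $U_n=\sum_{k\le n}u_k$. Then $r_n\to0$ and
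$U_n\to\infty$. The steps have a non-degenerate covariance matrix, so the local
central limit theorem gives $u_k\le Ck^{-d/2}\le C/k$ for $k\ge1$, see
\cite[Section~7]{Spi}.

Decomposing according to the last visit to $0$ gives
$\sum_{k\le n}u_kr_{n-k}=1$. Using this identity at times $n$ and $2n$, and the
monotonicity of $r$, we find
\[
  r_nU_n\le1\le r_nU_n+\frac Cn\sum_{j<n}r_j.
\]
Hence $r_n\sim1/U_n$. As $U_{2n}-U_n\le C$, it follows that $r_{2n}/r_n\to1$.
For a monotone sequence this is equivalent to slow variation.

\end{document}
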